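\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Os}{\mathcal{O}}
\newcommand{\Gs}{\mathcal{G}}
\newcommand{\Xs}{\mathcal{X}}
\newcommand{\ma}{\mathfrak{m}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\BdR}{B_{\mathrm{dR}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Ism}{Ism}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\tors}{\mathrm{tors}}

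\title{A Tate theorem for log-shells and applications to Galois module structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the lattices $\log G(\Os_L)$ attached to a $p$-divisible group $G$ over the integers of a finite extension $K/\Q_p$, as $L$ runs through the finite extensions of $K$. For connected groups, we prove that every additive map of Lie algebras over $\Kb$ which respects these lattices is the derivative of a unique homomorphism. No continuity, linearity or Galois equivariance is assumed. In particular, Mochizuki's group of isometries of the units of $\Kb$ modulo torsion is $\Z_p^\times$. The theorem extends to the lattices defined by the Bloch--Kato exponential, in arbitrary Hodge--Tate weights. We give two applications: an isogeny theorem for the points modulo torsion of abelian varieties with arbitrary reduction, and the fact that a connected $p$-divisible group is determined by the isomorphism classes of the $\Z_p[\Gal(L/K)]$-modules $\log G(\Os_L)$.
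\end{abstract}

\maketitle

\section{Introduction}
Fix a prime $p$ and a finite extension $K$ of $\Q_p$. The points of a connected $p$-divisible group $G$ over $\Os_K$ sit in an exact sequence of Galois modules
\begin{equation}\label{eq: intro log}
0\longrightarrow G[p^\infty](\Kb)\longrightarrow G(\Os_{\Kb})\xrightarrow{\ \log\ }\Lie(G)\otimes_{\Os_K}\Kb\longrightarrow 0 .
\end{equation}
By a theorem of Tate \cite[Thm.~4]{Tat67}, the Galois module on the left determines $G$, together with its homomorphisms. The Galois module on the right only depends on the dimension of $G$. It comes, however, with one lattice for each finite extension $L/K$, namely
\[
\Lambda_G(L)=\log G(\Os_L)\subseteq \Lie(G)\otimes_{\Os_K}L .
\]
We call these lattices the \emph{log-shells} of $G$, borrowing the name that Mochizuki \cite{Moc15} gives to a rescaling of $\log\Os_L^\times$. How much of $G$ do they remember?

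For the multiplicative group, the question has a concrete form in anabelian geometry. In \cite[Ex.~1.8(iv)]{Moc21}, Mochizuki introduces the group $\Ism$ of \emph{isometries} of $\Os_{\Kb}^\times/\tors$. These are the Galois equivariant automorphisms that preserve the image of $\Os_L^\times$ for every $L$, and they constitute the indeterminacy (Ind2) at the finite places in his theory. The group $\Ism$ contains $\Z_p^\times$, and in computations it is sometimes replaced by the full automorphism group of a single log-shell \cite{DH20}. We are not aware of a determination of $\Ism$ in the literature.

In this paper, we show that the log-shells remember everything. The analogue of Tate's theorem holds for the right-hand term of \eqref{eq: intro log}, and it does not even require the Galois action, see Theorem~\ref{intro thm: formal groups}. We prove this in a setting that covers all de Rham representations, see Theorem~\ref{intro thm: de Rham}. We then treat abelian varieties in Theorem~\ref{intro thm: abelian varieties} and the Galois module structure of individual log-shells in Theorem~\ref{intro thm: Galois modules}.

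\subsection{Log-shells}
Our main result is the following.

\begin{thm}[Corollary~\ref{cor: formal groups}]\label{intro thm: formal groups}
Let $G$ and $G'$ be connected $p$-divisible groups over $\Os_K$ and let
\[
f\colon \Lie(G)\otimes_{\Os_K}\Kb\longrightarrow\Lie(G')\otimes_{\Os_K}\Kb
\]
be an additive map with $f(\Lambda_G(L))\subseteq\Lambda_{G'}(L)$ for all finite extensions $L/K$. Then $f$ is the derivative of a unique homomorphism $G\to G'$ over $\Os_K$.
\end{thm}

\begin{cor}[Corollary~\ref{cor: Ism}]\label{intro cor: Ism}
An additive map $\Kb\to\Kb$ that sends $\log\Os_L^\times$ into itself for all finite $L/K$ is multiplication by an element of $\Z_p$. In particular, $\Ism=\Z_p^\times$.
\end{cor}

Apart from Tate's theorem, the closest earlier result known to us is due to Fontaine \cite[\S6]{Fon03}: a continuous, Galois equivariant, $\Q_p$-linear endomorphism of the completion of $\Kb$ is multiplication by an element of $K$. It does not apply here, even if $f$ is assumed to be equivariant. Indeed, the union of the log-shells is the whole Lie algebra over $\Kb$, so our hypothesis gives no evident bound on the norm of $f$.

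Log-shells make sense far beyond $p$-divisible groups. Let $T$ be a Galois stable lattice in a de Rham representation $V$, with tangent space $t_V=D_{\mathrm{dR}}(V)/\mathrm{Fil}^0$. The exponential of Bloch and Kato \cite{BK90} lets us define
\[
\Lambda_T(L)=\Ker\bigl(t_V\otimes_KL\xrightarrow{\ \exp\ }H^1(L,V)\longrightarrow H^1(L,V/T)\bigr).
\]

\begin{thm}[Theorem~\ref{thm: main} and Example~\ref{ex: pairs}(1)]\label{intro thm: de Rham}
Let $T\subseteq V$ and $T'\subseteq V'$ be stable lattices in de Rham representations of $\Gal(\Kb/K)$. Assume that every nonzero quotient of $V$ has a nonzero tangent space, and that the exponential of $V'$ is injective over every finite extension of $K$. Then the additive maps $t_V\otimes_K\Kb\to t_{V'}\otimes_K\Kb$ that send $\Lambda_T(L)$ into $\Lambda_{T'}(L)$ for all finite $L/K$ correspond bijectively to the Galois equivariant $\Z_p$-linear maps $T\to T'$.
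\end{thm}

Theorem~\ref{thm: main} is more general, and also applies to the analytic $p$-divisible groups of Fargues \cite{Far19}, whose Tate modules need not be de Rham.

Here is the idea of the proof. Although the torsion points have been discarded, the log-shells record the fields over which a given point becomes divisible by $p^n$, up to torsion. For the multiplicative group, classical Kummer theory then shows that every vector is an eigenvector of $f$, which quickly gives Corollary~\ref{intro cor: Ism}. In general, each vector $w$ has a Kummer map $\kappa_w$ with values in $V$, and we find that $\kappa_{f(w)}=\alpha_w\circ\kappa_w$ for a linear map $\alpha_w\colon V\to V'$ depending on $w$. A dimension count supplies vectors whose Kummer maps have open image and are independent of any given ones. We use them to show that $\alpha_w$ can be chosen independently of $w$, and that it induces $f$.

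Kummer maps with large image are a classical tool over number fields, going back to Bashmakov and Ribet \cite{Rib79}. They were used to prove rigidity statements for Mordell--Weil groups by Corrales-Rodrig\'a\~nez and Schoof \cite{CRS97} and by Khare and Prasad \cite{KP04}, whose hypotheses concern reductions modulo primes. The passage from the maps $\alpha_w$ to a single map is an instance of what operator theorists call algebraic reflexivity, cf.\ \cite{Lar88}.

\subsection{Applications to abelian varieties and Galois modules}
The Tate module of an abelian variety usually fails the first hypothesis of Theorem~\ref{intro thm: de Rham}. We can remove this hypothesis at the cost of inverting $p$.

\begin{thm}[Theorem~\ref{thm: abelian varieties}]\label{intro thm: abelian varieties}
Let $A$ and $A'$ be abelian varieties over $K$. Suppose given group homomorphisms
\[
f_L\colon A(L)/\tors\longrightarrow A'(L)/\tors
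\]
for all finite $L/K$, compatible with inclusions of fields. Then there is a Galois equivariant map $V_pA\to V_pA'$ whose effect on tangent spaces induces every $f_L$ through the logarithm.
\end{thm}

In our second application, no compatibility between different fields is required. By the normal basis theorem, $\Lambda_G(L)[1/p]$ is a free $\Q_p[\Gal(L/K)]$-module whenever $L/K$ is Galois. The integral structure behaves in the opposite way.

\begin{thm}[Theorem~\ref{thm: Galois modules}]\label{intro thm: Galois modules}
Two connected $p$-divisible groups $G$ and $G'$ over $\Os_K$ are isomorphic if and only if $\Lambda_G(L)$ and $\Lambda_{G'}(L)$ are isomorphic $\Z_p[\Gal(L/K)]$-modules for every finite Galois extension $L/K$.
\end{thm}

This is not a formal consequence of Theorem~\ref{intro thm: formal groups}. The Galois invariants of a log-shell can be much larger than the log-shell of the fixed field, so the given isomorphisms do not restrict to subfields. We recover the smaller log-shells as traces, after passing to a ramified $\Z_p$-extension. This relies on the surjectivity of norms found by Coates and Greenberg \cite{CG96}.

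\subsection{Limitations and generalizations}
We point out the following restrictions.
\begin{enumerate}
\item Some injectivity of the exponential is needed in Theorem~\ref{intro thm: de Rham}. If $e\in t_{V'}$ lies in its kernel, then any additive map with values in $\Q_pe$ respects the log-shells.
\item Non-abelian extensions are essential. Every element of $\Gal(K^{\mathrm{ab}}/K)$ preserves $\log\Os_L^\times$ for all finite abelian $L/K$.
\item Theorem~\ref{intro thm: Galois modules} is proved by compactness. We obtain no bound on the degree of an extension that distinguishes two given groups. We also do not know whether the theorem holds in the generality of Theorem~\ref{intro thm: de Rham}.
\item Only the definition of $\Ism$ is taken from \cite{Moc21}. We neither use nor assess the results of that paper.
\end{enumerate}

\subsection{Plan of the paper}
Section~\ref{sec: preliminaries} recalls the fundamental exact sequence and sets up the Kummer maps. Section~\ref{sec: shells} defines log-shells in general and contains the proof of the main theorem. Sections~\ref{sec: abelian} and~\ref{sec: modules} contain the two applications and can be read independently.

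\subsection*{Notations}
\begin{itemize}
\item All algebraic extensions of $K$ are taken inside a fixed algebraic closure $\Kb$, with completion $C$. For such an extension $F$, we put $\Gamma_F=\Gal(\Kb/F)$, and we write $\Gamma=\Gamma_K$. The letter $L$ always denotes a finite extension of $K$.
\item A representation is a finite-dimensional $\Q_p$-vector space with a continuous linear action. The Hodge--Tate weight of $\Q_p(1)$ is $1$. Unadorned tensor products and dimensions are over $\Q_p$.
\item For a $K$-vector space $E$, we put $E_F=E\otimes_KF$. An additive map between $\Q_p$-vector spaces is $\Q$-linear, so it commutes with division by $p$.
\item We identify a connected $p$-divisible group $G$ over $\Os_K$ with a formal group of finite height. Thus $G(\Os_F)$ is the set $\ma_F^{\dim G}$ with the formal group law.
\end{itemize}

\section{Preliminaries}\label{sec: preliminaries}
\subsection{The fundamental exact sequence}
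Put $B_e=B_{\mathrm{cris}}^{\varphi=1}$. For any representation $V$ of $\Gamma$, there is an exact sequence \cite[Prop.~1.17]{BK90}
\[
0\longrightarrow V\longrightarrow B_e\otimes V\longrightarrow(\BdR/\BdR^+)\otimes V\longrightarrow0 .
\]
Let $t_V(L)$ denote the $\Gamma_L$-invariants of the last term, and put $t_V(\Kb)=\bigcup_Lt_V(L)$. Since $\BdR^+$ is a $\Kb$-algebra, Galois descent gives $t_V(L)=t_V(K)\otimes_KL$. An equivariant map $\alpha\colon V\to V'$ induces a $\Kb$-linear map $d\alpha\colon t_V(\Kb)\to t_{V'}(\Kb)$.

By a \emph{lift} of $w\in t_V(L)$, we mean a preimage $\widetilde w\in B_e\otimes V$. It defines a continuous cocycle
\begin{equation}\label{eq: cocycle}
\Gamma_L\longrightarrow V,\qquad \sigma\longmapsto\sigma\widetilde w-\widetilde w,
\end{equation}
whose class is the Bloch--Kato exponential of $w$. We will use the standard inequality
\begin{equation}\label{eq: Dcris}
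\dim\,(B_e\otimes V)^{\Gamma_L}\le\dim V .
\end{equation}

\subsection{Kummer maps}\label{subsec: Kummer}
Let $N\subseteq\Gamma$ be a closed normal subgroup such that $\Gamma/N$ is a $p$-adic Lie group. Put $N_L=N\cap\Gamma_L$ and
\[
\Xs=\varinjlim_L\Hom_{\mathrm{cts}}(N_L,\Q_p).
\]
The transition maps are injective, because they restrict homomorphisms with torsion-free target to subgroups of finite index. The group $\Gamma$ acts on $\Xs$ through conjugation on $N$.

\begin{definition}
Let $V$ be a representation on which $N$ acts trivially, and let $w\in t_V(L)$. The \emph{Kummer map} of $w$ is the continuous homomorphism
\[
\kappa_w\colon N_L\longrightarrow V,\qquad n\longmapsto n\widetilde w-\widetilde w .
\]
We write $V_w\subseteq V$ for the span of its image, and we put $X_w=\{\lambda\circ\kappa_w\mid\lambda\in V^\vee\}\subseteq\Xs$.
\end{definition}

The map $\kappa_w$ does not depend on the lift, and the spaces $V_w$ and $X_w$ do not depend on $L$. We have $\kappa_{\sigma w}(n)=\sigma\kappa_w(\sigma^{-1}n\sigma)$ for $\sigma\in\Gamma$. Hence $\kappa_w(N_L)$ is a $\Gamma_L$-stable lattice in $V_w$, and $w\mapsto\kappa_w$ defines a $\Gamma$-equivariant $\Q_p$-linear map
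\[
\kappa\colon t_V(\Kb)\longrightarrow\Xs\otimes V,
\]
which is natural in $V$. Note that $\Xs$ and $\kappa$ are unchanged if $K$ and $N$ are replaced by $L$ and $N_L$.

\begin{lemma}\label{lemma: finite kernel}
The kernel of $\kappa$ is finite-dimensional over $\Q_p$.
\end{lemma}
\begin{proof}
A compact $p$-adic Lie group has finite rank \cite[Thm.~3.8, Cor.~8.34]{DDMS}. So there is an integer $r$ such that every open subgroup of $\Gamma/N$ is topologically generated by $r$ elements. Fix $L$, and choose $\sigma_1,\dots,\sigma_r\in\Gamma_L$ whose images generate $\Gamma_L/N_L$.

Let $Y$ be the space of all lifts of elements of $t_V(L)\cap\Ker\kappa$. For $\widetilde w\in Y$, the cocycle \eqref{eq: cocycle} vanishes on $N_L$, and its zero set is a closed subgroup of $\Gamma_L$. Therefore the kernel of the linear map
\[
Y\longrightarrow V^r,\qquad\widetilde w\longmapsto(\sigma_i\widetilde w-\widetilde w)_i
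\]
lies in $(B_e\otimes V)^{\Gamma_L}$. By \eqref{eq: Dcris}, we get $\dim Y\le(r+1)\dim V$. This bound is independent of $L$.
\end{proof}

\section{Log-shells}\label{sec: shells}
\subsection{Definitions}
We work with a class of objects that contains all the examples from the introduction.

\begin{definition}
A \emph{pair} $\Gs=(T,E)$ consists of a stable lattice $T$ in a representation $V$ of $\Gamma$ and a finite-dimensional $K$-subspace $E\subseteq t_V(K)$. A morphism $(T,E)\to(T',E')$ is an equivariant $\Z_p$-linear map $\alpha\colon T\to T'$ with $d\alpha(E)\subseteq E'$.
\end{definition}

Let $\Gs(\Kb)$ be the quotient by $T$ of the space of all lifts of elements of $E_{\Kb}$. It fits into an exact sequence of $\Z_p[\Gamma]$-modules
\[
0\longrightarrow V/T\longrightarrow\Gs(\Kb)\xrightarrow{\ \log\ }E_{\Kb}\longrightarrow0 .
\]
For an algebraic extension $F/K$, we put $\Gs(F)=\Gs(\Kb)^{\Gamma_F}$, and we define the \emph{log-shell}
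\[
\Lambda_{\Gs}(F)=\log\Gs(F)=\Ker\bigl(E_F\to H^1(F,V/T)\bigr).
\]
Since the cocycle \eqref{eq: cocycle} is continuous, every element of $\Gs(\Kb)$ has an open stabilizer, and
\begin{equation}\label{eq: basic}
\Lambda_{\Gs}(F)=\bigcup_{L\subseteq F}\Lambda_{\Gs}(L),\qquad\Lambda_{\Gs}(L)[1/p]=E_L .
\end{equation}

\begin{definition}
Let $\Gs=(T,E)$ and $\Gs'=(T',E')$ be pairs.
\begin{enumerate}
\item Let $V^+\subseteq V$ be the smallest subspace with $E\subseteq(\BdR/\BdR^+)\otimes V^+$. It is stable under $\Gamma$. We call $\Gs$ \emph{connected} if $V^+=V$.
\item We call $\Gs$ \emph{bounded} if $\Lambda_{\Gs}(L)$ is a finitely generated $\Z_p$-module for all $L$.
\item We denote by $\Hom_{\sh}(\Gs,\Gs')$ the group of additive maps $f\colon E_{\Kb}\to E'_{\Kb}$ with $f(\Lambda_{\Gs}(L))\subseteq\Lambda_{\Gs'}(L)$ for all $L$.
\end{enumerate}
\end{definition}

\begin{example}\label{ex: pairs}
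\begin{enumerate}
\item A stable lattice $T$ in a de Rham representation $V$ gives the pair $(T,t_V(K))$, where $t_V(K)=D_{\mathrm{dR}}(V)/\mathrm{Fil}^0$. Every equivariant map of such lattices is a morphism of pairs. The tangent space is an exact functor on de Rham representations, so $V/V^+$ is the largest quotient of $V$ with zero tangent space, that is, with Hodge--Tate weights $\le0$. As $H^1(L,T)$ is finitely generated, the pair is bounded exactly when the exponential is injective over every $L$.
\item Let $G$ be a connected $p$-divisible group over $\Os_K$, and apply (1) to $T_pG$. By \cite[Ex.~3.10.1]{BK90}, the tangent space is $\Lie(G)[1/p]$ and the log-shells are the lattices $\log G(\Os_L)$. Thus the pair is bounded. It is also connected. Indeed, $V/V^+$ is Hodge--Tate of weight $0$, so it becomes unramified over some $L$ by Sen's theorem \cite{Sen73}. If it were nonzero, Tate's theorem would give a nonzero homomorphism from $G_{\Os_L}$ to an \'etale $p$-divisible group, which is impossible.
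\item Let $A$ be an abelian variety over $K$, and apply (1) to $T_pA$. By \cite[Ex.~3.11]{BK90}, the tangent space is $\Lie(A)$ and the log-shells are the lattices $\log A(L)\cong A(L)/\tors$. The pair is bounded, but in general not connected.
\item Consider an analytic $p$-divisible group over $K$, with Tate module $T$ and Lie algebra $E$. By the classification of Fargues \cite[Thm.~0.1]{Far19}, see also \cite[Thm.~1.1]{Ger26}, its logarithm is the pullback of the logarithm of $T(-1)\otimes_{\Z_p}(1+\ma_C)$ along a canonical map $E\otimes_KC\to T(-1)\otimes_{\Z_p}C$. Suppose that this map is injective. In view of the identifications
\[
1+\ma_C=(B_{\mathrm{cris}}^+)^{\varphi=p}/\Z_p(1),\qquad C(-1)=\mathrm{Fil}^{-1}\BdR/\BdR^+,
\]
we obtain a pair $(T,E)$ with the same $\Kb$-points. The classification identifies homomorphisms between such groups with morphisms of pairs.
\end{enumerate}
\end{example}

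\subsection{Generic vectors}
In this subsection, $\Gs=(T,E)$ is a connected pair, and $N$ is a subgroup as in Subsection~\ref{subsec: Kummer} that acts trivially on $V$.

\begin{definition}
A vector $u\in E_{\Kb}$ is \emph{generic} if $V_u=V$. Given a subspace $X\subseteq\Xs$, we say that $u$ is \emph{generic modulo $X$} if the map
\begin{equation}\label{eq: generic}
V^\vee\longrightarrow\Xs/X,\qquad\lambda\longmapsto\lambda\circ\kappa_u
\end{equation}
is injective. Equivalently, $u$ is generic and $X_u\cap X=0$.
\end{definition}

\begin{proposition}\label{prop: generic}
\begin{enumerate}
\item If $F/K$ is an algebraic extension of infinite degree, then the spaces $V_w$ with $w\in E_F$ span $V$.
\item For every finite-dimensional subspace $X\subseteq\Xs$, there is a vector in $E_{\Kb}$ that is generic modulo $X$.
\end{enumerate}
\end{proposition}
\begin{proof}
We begin with an observation. Let $V_1\subsetneq V$ be a subspace that is stable under an open subgroup of $\Gamma$, and let $F/K$ be of infinite degree. Then
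\begin{equation}\label{eq: infinite}
\text{the image of $E_F$ in $\Xs\otimes(V/V_1)$ has infinite dimension.}
\end{equation}
Indeed, the image of $E_F$ in $t_{V/V_1}(\Kb)$ is an $F$-vector space, and it is nonzero because $\Gs$ is connected. So it has infinite dimension over $\Q_p$. We conclude by Lemma~\ref{lemma: finite kernel}, applied to $V/V_1$ over a finite extension of $K$.

(1) Let $V_1$ be the span in question. It is the sum of finitely many of the $V_w$, so it is stable under an open subgroup. The image of $E_F$ in $\Xs\otimes(V/V_1)$ is zero, and \eqref{eq: infinite} gives $V_1=V$.

(2) Consider the set of those $\lambda\in V^\vee$ for which the space $\{\lambda\circ\kappa_w\mid w\in E_{\Kb}\}$ is finite-dimensional. It is a $\Gamma$-stable subspace of $V^\vee$. If $V_1$ denotes its annihilator, then $E_{\Kb}$ has finite-dimensional image in $\Xs\otimes(V/V_1)$. By \eqref{eq: infinite}, this subspace of $V^\vee$ is zero.

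Now choose $u$ for which the rank $r$ of \eqref{eq: generic} is maximal, and choose $\lambda_1,\dots,\lambda_r\in V^\vee$ with independent images. Suppose that the kernel contains some $\lambda_0\ne0$. By the previous paragraph, there is $w\in E_{\Kb}$ with $\lambda_0\circ\kappa_w\notin X+X_u$. The $r+1$ elements
\[
\lambda_0\circ\kappa_w,\qquad\lambda_i\circ\kappa_u+\varepsilon\,\lambda_i\circ\kappa_w\quad(1\le i\le r)
\]
are independent modulo $X$ for $\varepsilon=0$, hence for all but finitely many $\varepsilon\in\Q_p$. Moreover, $\lambda_0\circ\kappa_{u+\varepsilon w}\equiv\varepsilon\,\lambda_0\circ\kappa_w$ modulo $X$. So for a suitable $\varepsilon\neq0$, the map \eqref{eq: generic} for $u+\varepsilon w$ has rank at least $r+1$. This contradicts the choice of $u$.
\end{proof}

The next lemma says that the Galois action on a lift of a generic vector can be adjusted without changing the action on the fixed field of $N$.

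\begin{lemma}\label{lemma: adjust}
Let $u\in E_L$ be generic, let $\widetilde u$ be a lift, and put $R=\kappa_u(N_L)$. Then
\[
\Gamma_1=\{\sigma\in\Gamma_L\mid\sigma\widetilde u-\widetilde u\in R\}
\]
is an open subgroup of $\Gamma$ containing $N_L$. For all $\sigma\in\Gamma_1$ and $y\in R$, there is $n\in N_L$ with $n\sigma\widetilde u=\widetilde u+y$.
\end{lemma}
\begin{proof}
As $R$ is a $\Gamma_L$-stable lattice in $V$, the set $\Gamma_1$ is the stabilizer of $\widetilde u$ modulo $R$, and it is open by the continuity of \eqref{eq: cocycle}. It contains $N_L$ by definition. Write $\sigma\widetilde u=\widetilde u+z$ with $z\in R$. Then $n\sigma\widetilde u=\widetilde u+\kappa_u(n)+z$, and we choose $n$ with $\kappa_u(n)=y-z$.
\end{proof}

\subsection{Log-shells and Tate modules}
We can now state the main theorem in its general form.

\begin{thm}\label{thm: main}
Let $\Gs$ be a connected pair and let $\Gs'$ be a bounded pair. Then $\alpha\mapsto d\alpha$ is a bijection
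\[
\Hom(\Gs,\Gs')\xrightarrow{\ \cong\ }\Hom_{\sh}(\Gs,\Gs').
\]
\end{thm}

We first construct the map $\alpha$. For later use in Section~\ref{sec: modules}, we do so under a weaker hypothesis.

\begin{proposition}\label{prop: Kummer}
Let $\Gs=(T,E)$ be a connected pair and let $\Gs'=(T',E')$ be any pair. Let $N$ be as in Subsection~\ref{subsec: Kummer}, acting trivially on $V$ and $V'$. Let $f\colon E_{\Kb}\to E'_{\Kb}$ be an additive map such that
\begin{enumerate}
\item[(a)] $f(E_L)\subseteq E'_L$ for all $L$, and
\item[(b)] $f(\Lambda_{\Gs}(F))\subseteq\Lambda_{\Gs'}(F)$ for all $F$ with $\Gamma_F\subseteq N$.
\end{enumerate}
Then there is an equivariant $\Z_p$-linear map $\alpha\colon T\to T'$ with $\kappa_{f(w)}=\alpha\circ\kappa_w$ for all $w\in E_{\Kb}$.
\end{proposition}
\begin{proof}
\emph{Step 1: one vector at a time.} Let $w\in E_L$ and $n\in N_L$. We claim that
\begin{equation}\label{eq: implication}
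\kappa_w(n)\in T\quad\Longrightarrow\quad\kappa_{f(w)}(n)\in T'.
\end{equation}
Let $F$ be the fixed field of $n$. If $\kappa_w(n)\in T$, then $n$ fixes the class of $\widetilde w$ in $\Gs(\Kb)$. The stabilizer of this class is open, so it contains $\Gamma_F$, and $w\in\Lambda_{\Gs}(F)$. By (b), some lift of $f(w)$ is fixed by $n$ modulo $T'$. This proves the claim.

Applying \eqref{eq: implication} to $p^{-m}w$ for all $m$, we find that $\Ker\kappa_w\subseteq\Ker\kappa_{f(w)}$. Thus $\kappa_{f(w)}$ factors through a homomorphism $\kappa_w(N_L)\to V'$. This homomorphism is continuous, because $N_L$ is compact, and so it is $\Z_p$-linear. We extend it to a linear map $\alpha_w\colon V\to V'$. Then
\[
\kappa_{f(w)}=\alpha_w\circ\kappa_w,
\]
and this relation determines $\alpha_w$ if $w$ is generic.

\emph{Step 2: independence of the vector.} Let $w\in E_{\Kb}$, and let $u$ be generic modulo $X_w$. The additivity of $f$ gives
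\[
(\alpha_{w+u}-\alpha_w)\circ\kappa_w+(\alpha_{w+u}-\alpha_u)\circ\kappa_u=0
\]
in $\Xs\otimes V'$. The first term lies in $X_w\otimes V'$ and the second in $X_u\otimes V'$. Since $X_w\cap X_u=0$, both vanish. As $u$ is generic, we get $\alpha_{w+u}=\alpha_u$, and therefore
\begin{equation}\label{eq: transfer}
\kappa_{f(w)}=\alpha_u\circ\kappa_w .
\end{equation}
Fix a generic vector $u_0$ and put $\alpha=\alpha_{u_0}$. Given $w$, Proposition~\ref{prop: generic}(2) provides a vector $u$ that is generic modulo $X_w+X_{u_0}$. Equation \eqref{eq: transfer} for $u_0$ shows that $\alpha_u=\alpha$. The same equation for $w$ then gives $\kappa_{f(w)}=\alpha\circ\kappa_w$.

\emph{Step 3: integrality.} Choose $L$ with $u_0\in E_L$. For $m$ large, the image of $N_L$ under the Kummer map of $p^{-m}u_0$ contains $T$. So \eqref{eq: implication} yields $\alpha(T)\subseteq T'$.

\emph{Step 4: equivariance.} Let $\sigma\in\Gamma$ and let $F$ be its fixed field. Then $F/K$ has infinite degree, since $\Gamma$ has no open procyclic subgroup. If $w\in E_F$, then $\sigma$ fixes $w$, and it fixes $f(w)$ by (a). Hence $\sigma$ fixes $\kappa_w\in\Xs\otimes V$ and $\alpha\circ\kappa_w\in\Xs\otimes V'$. This means that
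\[
(\sigma\alpha\sigma^{-1})\circ\kappa_w=\alpha\circ\kappa_w,
\]
so that $\sigma\alpha\sigma^{-1}$ and $\alpha$ agree on $V_w$. By Proposition~\ref{prop: generic}(1), they agree on $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
A morphism $\alpha$ induces an equivariant map $\Gs(\Kb)\to\Gs'(\Kb)$ lying over $d\alpha$, so $d\alpha$ respects the log-shells. If $d\alpha$ vanishes on $E$, then $E\subseteq(\BdR/\BdR^+)\otimes\Ker\alpha$, and $\alpha=0$ because $\Gs$ is connected. It remains to prove surjectivity.

Let $f\in\Hom_{\sh}(\Gs,\Gs')$, and let $N$ be the kernel of the action of $\Gamma$ on $V\oplus V'$. By \eqref{eq: basic}, Proposition~\ref{prop: Kummer} applies to $f$ and gives a map $\alpha\colon T\to T'$. Consider
\[
g=f-d\alpha\colon E_{\Kb}\longrightarrow t_{V'}(\Kb).
\]
We have $\kappa_{g(w)}=0$ for all $w$. By Lemma~\ref{lemma: finite kernel}, the values of $g$ lie in a finite-dimensional $\Q_p$-vector space. The same is then true for the map $E_{\Kb}\to t_{V'}(\Kb)/E'_{\Kb}$ induced by $d\alpha$. This map is $\Kb$-linear, so it is zero. Thus $\alpha$ is a morphism of pairs, and $g\in\Hom_{\sh}(\Gs,\Gs')$. We must show that $g=0$.

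Let $u\in E_L$ be generic, with lift $\widetilde u$. Let $\Gamma_1=\Gamma_{L_1}$ be the group of Lemma~\ref{lemma: adjust}, and let $\Gamma_F$ be the stabilizer of $\widetilde u$ in $\Gamma_L$. The lemma, with $y=0$, shows that $\Gamma_1=N_L\Gamma_F$. For every $m\ge0$, we have $p^{-m}u\in\Lambda_{\Gs}(F)$, and hence
\[
p^{-m}g(u)=\log P_m\quad\text{for some }P_m\in\Gs'(F).
\]
Since $g(u)\in E'_L$ and $\kappa_{g(u)}=0$, every lift of $p^{-m}g(u)$ is fixed by $N_L$. So $P_m$ is fixed by $N_L$ as well as by $\Gamma_F$, and $P_m\in\Gs'(L_1)$. We conclude that
\[
g(u)\in\bigcap_{m\ge0}p^m\Lambda_{\Gs'}(L_1)=0,
\]
because $\Gs'$ is bounded.

Finally, let $w\in E_{\Kb}$ be arbitrary, and choose $u$ generic modulo $X_w$. Then $w+u$ is also generic modulo $X_w$, so that $g(w)=g(w+u)-g(u)=0$.
\end{proof}

We record the two consequences announced in the introduction.

\begin{cor}\label{cor: formal groups}
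For connected $p$-divisible groups $G$ and $G'$ over $\Os_K$, the derivative is a bijection from $\Hom_{\Os_K}(G,G')$ onto the group of additive maps $\Lie(G)\otimes_{\Os_K}\Kb\to\Lie(G')\otimes_{\Os_K}\Kb$ that respect all log-shells.
\end{cor}
\begin{proof}
By Example~\ref{ex: pairs}(2) and Theorem~\ref{thm: main}, the second group is $\Hom_\Gamma(T_pG,T_pG')$. This equals $\Hom_{\Os_K}(G,G')$ by \cite[Thm.~4]{Tat67}.
\end{proof}

\begin{cor}\label{cor: Ism}
The additive endomorphisms of $\Kb$ that send every $\log\Os_L^\times$ into itself are the multiplications by elements of $\Z_p$. Moreover, $\Ism=\Z_p^\times$.
\end{cor}
\begin{proof}
We have $\log\Os_L^\times=\log(1+\ma_L)$, so the first assertion is the case $G=G'=\mu_{p^\infty}$ of Corollary~\ref{cor: formal groups}. The logarithm identifies $\Os_{\Kb}^\times/\tors$ with $\Kb$ and the image of $\Os_L^\times$ with $\log\Os_L^\times$. Hence an isometry and its inverse are both given by elements of $\Z_p$. Conversely, every element of $\Z_p^\times$ is an isometry.
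\end{proof}

\section{Abelian varieties}\label{sec: abelian}
In this section, we drop the connectedness hypothesis for the pairs of Example~\ref{ex: pairs}(3). For abelian varieties $A$ and $A'$ over $K$, we write $\Hom_{\sh}(A,A')$ for the group attached to their pairs. By \eqref{eq: basic}, its elements are the families of homomorphisms $A(L)/\tors\to A'(L)/\tors$ that are compatible with inclusions of fields.

\begin{thm}\label{thm: abelian varieties}
Put $V=V_pA$ and $V'=V_pA'$. There is an exact sequence
\[
0\longrightarrow\Hom_\Gamma(V/V^+,V')\longrightarrow\Hom_\Gamma(V,V')\xrightarrow{\ d\ }\Hom_{\sh}(A,A')[1/p]\longrightarrow0 .
\]
\end{thm}

The first half of the proof works for any pair $\Gs=(T,E)$. The pair $\Gs^+=(T\cap V^+,E)$ is connected, and its log-shells are contained in those of $\Gs$. So if $\Gs'$ is bounded, Theorem~\ref{thm: main} shows that every $f\in\Hom_{\sh}(\Gs,\Gs')$ equals $d\alpha$ for a unique equivariant map $\alpha\colon V^+\to V'$. We need to extend $\alpha$ to $V$.

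\begin{proposition}\label{prop: extension}
In this situation, let $J$ be the kernel of the action of $\Gamma$ on $V/V^+$. Then $\alpha$ extends to a linear map $\beta\colon V\to V'$ that commutes with an open subgroup $J_1$ of $J$.
\end{proposition}
\begin{proof}
Let $N$ be the kernel of the action on $V\oplus V'$. Choose a vector $u\in E_L$ that is generic for $\Gs^+$, and a lift $\widetilde u\in B_e\otimes V^+$. Let $R\subseteq V^+$ and $\Gamma_1$ be as in Lemma~\ref{lemma: adjust}, and put $J_1=J\cap\Gamma_1$. This group contains $N_L$.

Let $v\in V$ be such that $\sigma v-v\in R$ for all $\sigma\in J$. Every vector of $V$ has a nonzero multiple with this property. We claim that there is $v'\in V'$ with
\begin{equation}\label{eq: coboundary}
\sigma v'-v'=\alpha(\sigma v-v)\qquad\text{for all }\sigma\in J_1 .
\end{equation}
Granting this, we apply it to a suitably scaled basis of a complement of $V^+$ in $V$, and we define $\beta$ on this basis by $v\mapsto v'$. Then $\beta$ commutes with $J_1$.

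To prove the claim, let $\Gamma_F$ be the stabilizer of $\widetilde u+v$ in $J_1$. Lemma~\ref{lemma: adjust}, with $y=v-\sigma v$, shows that $J_1=N_L\Gamma_F$. As $\widetilde u+v$ is a lift of $u$, we have $p^{-m}u\in\Lambda_{\Gs}(F)$ for every $m$, and so $p^{-m}f(u)\in\Lambda_{\Gs'}(F)$. Now $(1\otimes\alpha)\widetilde u$ is a lift of $f(u)$. Hence there is $v'_m\in V'$ such that $(1\otimes\alpha)\widetilde u+v'_m$ is fixed by $\Gamma_F$ modulo $p^mT'$. For $\sigma\in\Gamma_F$, we have $\sigma\widetilde u-\widetilde u=v-\sigma v$, and therefore
\[
\sigma v'_m-v'_m\equiv\alpha(\sigma v-v)\pmod{p^mT'}.
\]
Both sides depend only on the class of $\sigma$ modulo $N_L$, so the congruence holds for all $\sigma\in J_1$. Thus $\sigma\mapsto\alpha(\sigma v-v)$ is a uniform limit of coboundaries. The coboundaries form a finite-dimensional, hence closed, subspace of the Banach space of continuous maps $J_1\to V'$. This proves \eqref{eq: coboundary}.
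\end{proof}

\begin{lemma}\label{lemma: splitting}
Let $A'$ be an abelian variety with split semistable reduction over $L$, and let $I\subseteq\Gamma_L$ be the inertia group. Then $V'=V_pA'$ has a $\Gamma_L$-stable decomposition $V'=(V')^I\oplus V''$ with $(V')^+\subseteq V''$.
\end{lemma}
\begin{proof}
Let $W\subseteq V'$ be the rational Tate module of the formal group of the N\'eron model over $\Os_L$. The torsion of a formal group over a discretely valued field of characteristic zero has bounded exponent, so $W^I=0$.

Let $A_0$ be the abelian quotient of the identity component of the special fibre. By Raynaud's uniformization, see \cite[Ch.~III]{FC90}, the quotient $V'/W$ is an extension of a trivial representation by the rational Tate module of the \'etale part of $A_0[p^\infty]$. It is Hodge--Tate of weight $0$, whence $(V')^+\subseteq W$. The action of $I$ on it is unipotent, and has finite image by \cite{Sen73}, so it is trivial. On the part coming from $A_0$, Frobenius is semisimple and its eigenvalues are Weil numbers of weight one, in particular different from $1$. It follows that $V'/W$ is semisimple.

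The injection $(V')^I\to V'/W$ therefore has an equivariant retraction. We take for $V''$ the kernel of the composite $V'\to V'/W\to(V')^I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: abelian varieties}]
A map $V\to V'$ has zero derivative exactly when it kills $V^+$. So only surjectivity needs a proof. Let $f=d\alpha$ be an element of $\Hom_{\sh}(A,A')$, and let $\beta$ and $J_1$ be as in Proposition~\ref{prop: extension}. The minimality of $V^+$ implies that $\alpha(V^+)\subseteq(V')^+$.

The representation $V/V^+$ is Hodge--Tate of weight $0$, so inertia acts on it through a finite quotient \cite{Sen73}. We can thus choose a finite Galois extension $L/K$ over which $A'$ has split semistable reduction and whose inertia group $I$ lies in $J_1$. Compose $\beta$ with the projection onto the summand $V''$ of Lemma~\ref{lemma: splitting}. We obtain an $I$-equivariant extension $\beta'\colon V\to V''$ of $\alpha$.

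Such an extension is unique. Indeed, two of them differ by an $I$-equivariant map $V/V^+\to V''$, and $I$ acts trivially on the source while $(V'')^I=0$. As $I$ is normal in $\Gamma_L$, uniqueness implies that $\beta'$ commutes with $\Gamma_L$. The average of the maps $\sigma\beta'\sigma^{-1}$ over $\sigma\in\Gamma/\Gamma_L$ is then a $\Gamma$-equivariant extension of $\alpha$, and its derivative is $f$.
\end{proof}

\section{Galois module structure}\label{sec: modules}
In this last section, $G$ and $G'$ are connected $p$-divisible groups over $\Os_K$, with associated pairs $(T,E)$ and $(T',E')$. We prove the following form of Theorem~\ref{intro thm: Galois modules}, which also detects isogenies and direct factors.

\begin{thm}\label{thm: Galois modules}
Let $m\ge0$. Assume that, for every finite Galois extension $L/K$, there are $\Z_p[\Gal(L/K)]$-linear maps
\[
\Lambda_G(L)\xrightarrow{\ a_L\ }\Lambda_{G'}(L)\xrightarrow{\ b_L\ }\Lambda_G(L)
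\]
with $b_La_L=p^m$. Then there are homomorphisms $G\to G'\to G$ whose composite is $p^m$. In particular, if $\Lambda_G(L)\cong\Lambda_{G'}(L)$ for all such $L$, then $G\cong G'$.
\end{thm}

\subsection{Traces over a ramified $\Z_p$-extension}
\begin{lemma}\label{lemma: tower}
There is a ramified $\Z_p$-extension $K_\infty/K$ such that $G(\Os_F)$ and $G'(\Os_F)$ have finite torsion for every finite extension $F/K_\infty$.
\end{lemma}
\begin{proof}
Put $W=V_pG\oplus V_pG'$. Suppose that a $\Z_p$-extension $K_\infty$ fails the finiteness condition. Then $W^{\Gamma_F}\ne0$ for some finite extension $F/K_\infty$, which we may take to be Galois over $K$. So $W$ has an irreducible subrepresentation $W_1$ on which $\Gamma_{K_\infty}$ has finite image.

Two distinct $\Z_p$-extensions $K_\infty$ and $K'_\infty$ cannot lead to isomorphic representations $W_1$. Otherwise the open subgroup $\Gamma_{K_\infty}\Gamma_{K'_\infty}$ would have finite image on $W_1$, and $G\times G'$ would have infinitely many torsion points over a finite extension of $K$. Since $W$ has finite length, only finitely many $\Z_p$-extensions fail. By local class field theory, $K$ has infinitely many ramified ones.
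\end{proof}

We fix such an extension $K_\infty$. The next lemma is a special case of a result of Coates and Greenberg \cite[\S3]{CG96}. We include its short proof.

\begin{lemma}\label{lemma: trace}
Let $F_1\subseteq F$ be finite extensions of $K_\infty$, with $F/F_1$ Galois. Then $\Lambda_G(F_1)=\Tr_{F/F_1}\Lambda_G(F)$, and likewise for $G'$.
\end{lemma}
\begin{proof}
It suffices to show that the norm $\Nm\colon G(\Os_F)\to G(\Os_{F_1})$ for the formal group law is surjective. For a point $x$, write $v(x)$ for the smallest valuation of a coordinate. Let $x\in G(\Os_{F_1})$ be nonzero and put $s=v(x)>0$. By \cite[Prop.~9]{Tat67}, the trace of $\Os_F$ contains $\ma_{F_1}$. So there is $\theta\in F$ with $\Tr_{F/F_1}\theta=1$ and $v(\theta)\ge-s/4$.

Let $y\in G(\Os_{F_1})$ with $v(y)\ge s$. Multiplying its coordinates by $\theta$ gives a point $\theta y\in G(\Os_F)$. Since the group law agrees with addition up to terms of degree at least two,
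\[
v\bigl(y-_G\Nm(\theta y)\bigr)\ge2\bigl(v(y)-s/4\bigr)\ge v(y)+s/2 .
\]
Define $y_0=x$ and $y_{i+1}=y_i-_G\Nm(\theta y_i)$. These points tend to zero. They are all defined over the finite extension of $K$ generated by the coordinates of $x$ and the conjugates of $\theta$ over $F_1$, which is a complete subfield of $F$. Hence the sum of the points $\theta y_i$ in $G$ converges in $G(\Os_F)$, and its norm is $x$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm: Galois modules}}
Let $F$ be a finite extension of $K_\infty$ that is Galois over $K$, and let $p^e$ kill the torsion of $G(\Os_F)$. If $L\subseteq F$ and $P\in G(\Os_F)$ satisfies $\log P\in E_L$, then $\sigma P-P$ is a torsion point of $G(\Os_F)$ for all $\sigma\in\Gamma_L$. So $p^eP\in G(\Os_L)$, and
\[
\Lambda_G(L)\subseteq\Lambda_G(F)\cap E_L\subseteq p^{-e}\Lambda_G(L).
\]
Thus $\Lambda_G(F)\cap E_L$ is a lattice in $E_L$. The same holds for $G'$.

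For $L\subseteq F$ finite Galois over $K$, let $S(F,L)$ be the set of diagrams of equivariant $\Z_p$-linear maps
\[
\Lambda_G(F)\cap E_L\xrightarrow{\ a\ }\Lambda_{G'}(F)\cap E'_L\xrightarrow{\ b\ }\Lambda_G(F)\cap E_L
\]
with $ba=p^m$. It is a compact Hausdorff space for the $p$-adic topology. It is also nonempty. Indeed, by finite generation, these two lattices are the $\Gal(L'/L)$-invariants of $\Lambda_G(L')$ and $\Lambda_{G'}(L')$ for a large enough finite Galois extension $L'/K$ inside $F$, and we can restrict $a_{L'}$ and $b_{L'}$.

Taking invariants makes the spaces $S(F,L)$ into an inverse system, whose limit $S(F)$ is compact and nonempty. An element of $S(F)$ consists of equivariant $\Q_p$-linear maps $a\colon E_F\to E'_F$ and $b\colon E'_F\to E_F$ with $ba=p^m$ that respect the log-shells over $F$.

Such maps commute with traces. By Lemma~\ref{lemma: trace}, they also respect the log-shells over every field $F_1$ with $K_\infty\subseteq F_1\subseteq F$. In particular, restriction defines a continuous map $S(F)\to S(F_1)$ whenever $F_1/K$ is Galois. The inverse limit of the spaces $S(F)$ is again nonempty. So there are equivariant linear maps
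\[
E_{\Kb}\xrightarrow{\ a\ }E'_{\Kb}\xrightarrow{\ b\ }E_{\Kb},\qquad ba=p^m,
\]
that respect the log-shells over all finite extensions of $K_\infty$. By \eqref{eq: basic}, they do so over all algebraic extensions of $K_\infty$.

Let $N$ be the kernel of the action of $\Gamma_{K_\infty}$ on $T\oplus T'$. Then $N$ is normal in $\Gamma$ and $\Gamma/N$ is a $p$-adic Lie group. Proposition~\ref{prop: Kummer} applies to both $a$ and $b$. It yields equivariant maps $\alpha\colon T\to T'$ and $\beta\colon T'\to T$ with
\[
\beta\circ\alpha\circ\kappa_w=\kappa_{b(a(w))}=p^m\kappa_w
\]
for all $w\in E_{\Kb}$. Taking $w$ generic, we find that $\beta\alpha=p^m$. By \cite[Thm.~4]{Tat67}, the maps $\alpha$ and $\beta$ come from homomorphisms of $p$-divisible groups, which proves the first assertion.

If the log-shells are isomorphic, we can take $m=0$, so that $G$ is a direct factor of $G'$. Comparing ranks shows that $\dim G=\dim G'$. The complementary factor is then connected of dimension zero, and hence trivial. \qed

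\end{document}
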